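\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\ass}[1]{\stackrel{#1}{\longleftrightarrow}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dord}{dord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title{The Lenard-Magri scheme for non-local Poisson structures:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
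We write the Jacobi identity of a non-local Poisson structure as one identity
between pseudodifferential operators. From it we derive the theorems of De Sole
and Kac on compatible pairs, without Dirac structures or minimal fractions.
Their theorem on the family $(HK^{-1})^nK$ is obtained in full. One part of
their main theorem, on the Lenard-Magri scheme, is false as printed. We give a
counterexample, and we prove the theorem with one added hypothesis, which in
their integrability criterion is also necessary.
\end{abstract}

\noindent
\emph{Keywords and phrases:} non-local Poisson structure, rational
pseudodifferential operator, Lie derivative, Lenard-Magri scheme.

\medskip\noindent
\emph{Mathematics Subject Classification:} 37K10 (Primary), 37K30, 17B80 (Secondary).

\tableofcontents

\section{Introduction}

The Lenard-Magri scheme \cite{Mag78} is the usual source of conservation laws
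and symmetries of a bi-Hamiltonian evolution equation. Starting from compatible
Poisson structures $H$ and $K$, it produces 1-forms $\xi_n$ and evolutionary
vector fields $P_n$ with $H\xi_{n-1}=P_n=K\xi_n$. If $H$ or $K$ involves
$\partial^{-1}$, neither these equations nor the Jacobi identity have an evident
meaning. De Sole and Kac \cite{DSK13} gave them one for ratios $H=AB^{-1}$,
$K=CD^{-1}$ of matrix differential operators. The Jacobi identity is imposed on
a $\lambda$-bracket, and the equation $P=H\xi$ is replaced by the relation
$\xi\ass{(A,B)}P$, which means that $\xi=BF$ and $P=AF$ for some $F$. The scheme
becomes
\begin{equation}\label{chain}
\xi_{n-1}\ass{(A,B)}P_n\ass{(C,D)}\xi_n\,.
\end{equation}

Their main theorem \cite[Thm.~7.15]{DSK13} makes four assertions:
\begin{enumerate}[(a)]
\item all pairings $\int P_n\cdot\xi_m$ vanish;
\item if $K$ is non-degenerate and $\xi_{-1},\xi_0$ are closed, then all $\xi_n$
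are closed and $[P_m,P_n]\in\Ker B^*\cap\Ker D^*$;
\item once the differential order of $P_n$ is large, it changes by a fixed amount
at each step;
\item under two orthogonality conditions, a finite chain can be continued forever.
\end{enumerate}
These combine to an integrability criterion \cite[Cor.~7.16]{DSK13}. Parts (a),
(c), (d) are elementary. The argument for (b) fills most of Section 6 of that
paper. It passes to minimal fractions, attaches Dirac structures to them using
the maximal isotropy theorem of \cite{CDSK12b}, and compares two notions of
compatibility by a long computation.

We replace that argument by two formulas for Lie derivatives
(Proposition \ref{prop:lie}). Let $\delta\xi=D_\xi-D_\xi^*$, so that $\xi$ is
closed when $\delta\xi=0$. If $\xi\ass{(A,B)}Q$ and $\xi\ass{(C,D)}P$, they read
\begin{equation}\label{intro}
\mc L_QH=-H(\delta\xi)H\,,\qquad
\mc L_QK+\mc L_PH=-H(\delta\xi)K-K(\delta\xi)H\,.
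\end{equation}
Given these, closedness passes from $\xi_{n-1},\xi_n$ to $\xi_{n+1}$ in three lines.

The first formula always holds. The second needs a condition on the pair
$(H,K)$, which we call regularity, because $H$ and $K$ may choose different
constants of integration for the same non-local term. This is a real
obstruction: \emph{Theorem 7.15(b) and Corollary 7.16 of \cite{DSK13} are false
as printed}, and Section \ref{sec:counter} gives a counterexample in two
variables. So we cannot prove those two statements verbatim. What we prove is
the following (Theorem \ref{thm:main} and Corollary \ref{cor:main}).
\begin{itemize}
\item Parts (a), (c), (d) hold as stated.
\item Part (b) holds for regular pairs, for instance when $B$ and $D$ are left
coprime. Its claim on brackets holds for any pair, once the $\xi_n$ are closed.
\item The integrability criterion holds, with no regularity assumption, if all
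the finitely many initial $\xi_n$ are required to be closed, and not just the
first two.
\end{itemize}
The last requirement cannot be weakened, since it is part of the conclusion. It
is met in the applications \cite[Sec.~8--10]{DSK13}, where the initial $\xi_n$
are given as variational derivatives.

The same form of the Jacobi identity gives a short proof, at full strength, of
the other principal result on compatible pairs \cite[Thm.~5.1]{DSK13}: the
operators $(HK^{-1})^nK$ form a compatible family (Theorem \ref{thm:family}).

Several of our tools come from earlier work. For local operators, the operator
form of the Jacobi identity and the formulas \eqref{intro} belong to the
classical theory \cite{Dor93}. Carpentier, Mikhailov and Wang \cite{CMW18} use
this form for scalar difference operators, and obtain an analogue of
Theorem \ref{thm:family} for rational ones. The operators $D_{A,F}$ below are
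used in \cite{Car16}. Running the scheme by Lie derivatives is the method of
Sergyeyev \cite{Ser04} and Wang \cite{Wan09} for weakly non-local operators
\cite{MN01}. The closest result is \cite[Thm.~1]{Wan09}, which assumes that the
vector fields in the non-local part of $H$ preserve the symplectic operator;
compare Lemma \ref{lem:regular}. Carpentier \cite{Car16} relates weak
non-locality to the kernel of the denominator, and shows that a hereditary
rational operator need not generate commuting flows. The closed 2-forms
$K^{-1}(HK^{-1})^n$ of Section \ref{sec:family} go back to \cite{FF81}, see also
\cite{Ser07}, and expanding the inverse of a pencil is a familiar device in
finite dimensions. The proofs of parts (a), (c), (d), and the centralizer
argument in Corollary \ref{cor:main}, are those of \cite{DSK13}, repeated for
completeness. No result of \cite{DSK13} is assumed.

The ground field $\mb F$ has characteristic zero. Statements of \cite{DSK13} are
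numbered as in the arXiv version.

\section{Rational operators and their Frechet derivatives}

\subsection{Algebras of differential functions}

Let $\mc V$ be an algebra of differential functions in $u_1,\dots,u_\ell$. Thus
$\mc V$ is a commutative differential algebra containing the differential
polynomials in the $u_i$, and the partial derivatives extend to commuting
derivations of $\mc V$. Almost all of them kill any given element, and
$[\partial/\partial u_i^{(n)},\partial]=\partial/\partial u_i^{(n-1)}$, read as
$0$ for $n=0$. We take $\mc V$ to be a domain (but see Remark \ref{rem:domain}).
Let $\mc K$ be its field of fractions and $\mc C=\Ker\partial\subset\mc K$.

The differential order $\dord$ of a function, vector or differential operator is
the largest $n$ such that some entry or coefficient depends on some $u_i^{(n)}$,
and $-\infty$ if there is none. Since $\partial$ raises a finite differential
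order by one, the partial derivatives kill $\mc C$. For $P,Q\in\mc K^\ell$ put
$$
X_P=\sum_{i,n}(\partial^nP_i)\frac{\partial}{\partial u_i^{(n)}}\,,\qquad
(D_P)_{ij}=\sum_n\frac{\partial P_i}{\partial u_j^{(n)}}\partial^n\,,\qquad
[P,Q]=D_QP-D_PQ\,.
$$
The derivation $X_P$ commutes with $\partial$, and $X_P(Q)=D_QP$. For
$P,\xi\in\mc V^\ell$ we write $(P|\xi)=\int P\cdot\xi\in\mc V/\partial\mc V$, and
$\perp$ refers to this pairing.

For a matrix $L$ over $\mc K((\partial^{-1}))$, let $|L|$ be its order, $L^*$ its
adjoint, and $L_-$ the sum of its terms of negative order. We let $X_P$ and the
partial derivatives act on the coefficients of $L$. A square matrix is
\emph{non-degenerate} if it is invertible over $\mc K((\partial^{-1}))$. It is
\emph{rational} if it equals $AB^{-1}$, with $A,B$ differential and $B$
non-degenerate. By the Ore property of $\mc K[\partial]$, rational matrices form
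an algebra which contains the inverses of its non-degenerate elements
\cite{CDSK12a}.

We shall use the Wronskian criterion in this form:
\begin{equation}\label{wronski}
f\otimes g\mapsto f\partial^{-1}\circ g^t\quad\text{is injective on }
\mc K^\ell\otimes_{\mc C}\mc K^\ell\,.
\end{equation}
Indeed, $f\partial^{-1}\circ g^t=\sum_k(-1)^kf\,(g^{(k)})^t\partial^{-k-1}$. If
vectors $g_a$ are independent over $\mc C$, the sequences $(g_a^{(k)})_{k\ge0}$
are independent over $\mc K$, as one sees by differentiating a shortest relation
with one coefficient equal to $1$.

\subsection{Test vectors}

Pseudodifferential operators act on the space
$\mc M=\mc K((\lambda^{-1}))e^{\lambda x}$ by
$$
L(fe^{\lambda x})=\big(L(\lambda+\partial)f\big)e^{\lambda x}\,,
$$
and $L$ is determined by $Le^{\lambda x}$. Here and below, binomials are expanded
in non-negative powers of $\partial$. For $P\in\mc M^\ell$, the formula for $X_P$
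defines a derivation $\mc K\to\mc M$ commuting with $\partial$.
Pseudodifferential operators with coefficients in $\mc M$ have adjoints, and can
be multiplied on both sides by operators over $\mc K$, by the usual rules. The
\emph{symbol} of such an operator is obtained by replacing $\partial$ by $\mu$
and dropping $e^{\lambda x}$.

The Jacobi identity of \cite{DSK13} is stated in the space $\mc K_{\lambda,\mu}$
of series
$$
\sum a_{mnp}\lambda^m\mu^n(\lambda+\mu)^p\,,\qquad a_{mnp}\in\mc K\,,\quad
m,n,p\text{ bounded above}.
$$
The terms of a given total degree form a finite sum, and two series are equal
when these sums agree as rational functions. Hence an element is determined by
its expansion for large $\mu$, and also by its expansion for large $\lambda$.
For $T\in\mc K_{\lambda,\mu}$ and $L\in\mc K((\partial^{-1}))$, the series
\begin{equation}\label{ops}
L(\lambda+\mu+\partial)T(\lambda,\mu)\,,\qquad
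T(\lambda,\mu+\partial)L(\mu)\,,\qquad
T(\lambda,-\lambda-\mu-\partial)
\end{equation}
lie in $\mc K_{\lambda,\mu}$, because binomial expansions only lower exponents.
(In the last one, $\partial$ acts on the coefficients of $T$.) These operations
may be performed before or after expanding; the last one turns the expansion for
large $\lambda$ at fixed $\mu$ into that at fixed $\lambda+\mu$. On expansions
for large $\mu$, read as symbols, they are left multiplication by $L$, right
multiplication by $L$, and the adjoint.

\subsection{The Frechet derivative of an operator}

For a matrix differential operator $A$, and $F$ in $\mc K^\ell$ or $\mc M^\ell$,
let $D_{A,F}$ be the differential operator $Y\mapsto X_Y(A)F$. Its order is at
most $\dord A$. The Leibniz rule gives
\begin{equation}\label{leibniz}
D_{AF}=D_{A,F}+AD_F\qquad(F\in\mc K^\ell)\,.
\end{equation}
To extend the definition to a rational matrix $L$ and $\xi\in\mc M^\ell$, let
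$T_{L,\xi}$ be the matrix whose $j$-th column is
$$
e^{-\lambda x}\sum_n\mu^n\frac{\partial L}{\partial u_j^{(n)}}\,\xi\ \in\
\mc K[\mu]((\lambda^{-1}))^\ell\,.
$$

\begin{lemma}\label{lem:chain}
The matrix $T_{L,\xi}$ is the expansion for large $\lambda$ of a matrix over
$\mc K_{\lambda,\mu}$. Let $D_{L,\xi}$ be the operator whose symbol is the
expansion of that matrix for large $\mu$. Then $D_{L,\xi}$ is bilinear in $L$
and $\xi$, and
\begin{equation}\label{chainrule}
D_{L_1L_2,\xi}=D_{L_1,L_2\xi}+L_1D_{L_2,\xi}\,.
\end{equation}
\end{lemma}
\begin{proof}
The $j$-th column of $T_{L,\xi}$ is $e^{-(\lambda+\mu)x}X_Y(L)\xi$, where
$Y=e^{\mu x}e_j$ and $e_1,\dots,e_\ell$ is the standard basis. Since $X_Y$ is a
derivation commuting with $\partial$, we have, in the expansion for large $\lambda$,
$$
T_{L_1L_2,\xi}=T_{L_1,L_2\xi}+L_1(\lambda+\mu+\partial)T_{L_2,\xi}\,.
$$
For $L=AB^{-1}$ and $F=B^{-1}\xi$ this gives
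$T_{L,\xi}=T_{A,F}-L(\lambda+\mu+\partial)T_{B,F}$. As $T_{A,F}$ and $T_{B,F}$
are polynomial in $\mu$, the first claim follows. The displayed identity
therefore holds in $\mc K_{\lambda,\mu}$, and we expand it for large $\mu$.
\end{proof}

\section{Non-local Poisson structures}

\subsection{The Jacobi identity as an operator identity}

A skewadjoint rational matrix $H$ with coefficients in $\mc V$ is a
\emph{non-local Poisson structure} \cite[Def.~4.9]{DSK13} if the bracket
$\{{u_i}_\lambda u_j\}=H_{ji}(\lambda)$ satisfies the Jacobi identity on
generators. Written out, this says that for all $i,j,k$
\begin{equation}\label{jacobi}
\begin{split}
\sum_{s,n}\Big(&\frac{\partial H_{kj}(\mu)}{\partial u_s^{(n)}}
(\lambda+\partial)^nH_{si}(\lambda)
-\frac{\partial H_{ki}(\lambda)}{\partial u_s^{(n)}}(\mu+\partial)^nH_{sj}(\mu)\\
&-H_{ks}(\lambda+\mu+\partial)(-\lambda-\mu-\partial)^n
\frac{\partial H_{ji}(\lambda)}{\partial u_s^{(n)}}\Big)=0\,.
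\end{split}
\end{equation}
With $T=T_{H,e^{\lambda x}e_i}$, the second and third terms are
\begin{equation}\label{terms}
\sum_sT_{ks}(\lambda,\mu+\partial)H_{sj}(\mu)\,,\qquad
\sum_sH_{ks}(\lambda+\mu+\partial)T_{js}(\lambda,-\lambda-\mu-\partial)\,.
\end{equation}
The first term is the second with $(i,\lambda)$ and $(j,\mu)$ exchanged. So all
three are expansions of elements of $\mc K_{\lambda,\mu}$, and \eqref{jacobi} is
understood in that space. Poisson structures are \emph{compatible} if all their
linear combinations are Poisson structures.

For skewadjoint rational $H,L$, for $\xi\in\mc M^\ell$ and $P\in\mc K^\ell$, put
$$
J(H,L;\xi)=X_{H\xi}(L)-D_{H,\xi}L-LD_{H,\xi}^*\,,\qquad
\mc L_PL=X_P(L)-D_PL-LD_P^*\,.
$$
Clearly $J$ is linear in each argument. The next lemma links the two expressions.
By a \emph{coefficient} of a matrix operator we mean the coefficient of one power
of $\partial$ in one entry.

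\begin{lemma}\label{lem:rows}
Let $H=AB^{-1}$. For each coefficient there is a row $p$ of differential
operators over $\mc K$ such that:
\begin{enumerate}[(a)]
\item for $\xi\in\mc M^\ell$, this coefficient of $J(H,L;\xi)$ is $pB^{-1}\xi$;
\item for $F\in\mc K^\ell$, $\xi=BF$ and $P=AF$, this coefficient of
$\mc L_PL+HD_\xi L-LD_\xi^*H$ is $pF$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $F$ in $\mc K^\ell$ or in $\mc M^\ell$, consider
$$
\Phi(F)=X_{AF}(L)-EL-LE^*\,,\qquad E=D_{A,F}-HD_{B,F}\,.
$$
Each coefficient of $\Phi(F)$ is a finite sum of terms $a\,\partial^kF_i$ with
$a\in\mc K$. So it equals $pF$, with the same $p$ in both cases. If
$F\in\mc M^\ell$, then $E=D_{H,BF}$ by \eqref{chainrule}, which gives (a). If
$F\in\mc K^\ell$, then $E=D_P-HD_\xi$ by \eqref{leibniz}, which gives (b).
\end{proof}

\begin{proposition}\label{prop:jacobi}
A skewadjoint rational $H$ satisfies \eqref{jacobi} if and only if
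$J(H,H;\xi)=0$ for all $\xi\in\mc M^\ell$.
\end{proposition}
\begin{proof}
Take $\xi=e^{\lambda x}e_i$ and expand \eqref{jacobi} for large $\mu$. The first
term is the $(k,j)$ entry of the symbol of $X_{H\xi}(H)$. By \eqref{ops} and
\eqref{terms}, the other two are the same entries for $D_{H,\xi}H$ and
$HD_{H,\xi}^*$. It remains to note that an operator $pB^{-1}$ which kills every
$e^{\lambda x}e_i$ is zero.
\end{proof}

By polarization, compatible Poisson structures satisfy
\begin{equation}\label{mixed}
J(H,K;\xi)+J(K,H;\xi)=0\,.
\end{equation}

\subsection{Lie derivatives along associated vector fields}

\begin{definition}
A compatible pair $(H,K)$ is \emph{regular} if each coefficient of $J(H,K;\xi)$
is a row of \emph{differential} operators applied to $\xi$.
\end{definition}

\begin{proposition}\label{prop:lie}
Let $H=AB^{-1}$ and $K=CD^{-1}$ be non-local Poisson structures, and let
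$F,G\in\mc K^\ell$.
\begin{enumerate}[(a)]
\item If $\xi=BF$ and $Q=AF$, then $\mc L_QH=-H(\delta\xi)H$.
\item Suppose that $(H,K)$ is a regular compatible pair. If $\xi=BF=DG$, $Q=AF$
and $P=CG$, then $\mc L_QK+\mc L_PH=-H(\delta\xi)K-K(\delta\xi)H$.
\item A compatible pair is regular if $B$ and $D$ are left coprime, that is,
$BU+DV=1$ for some matrices $U,V$ over $\mc K[\partial]$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $L=H$, all the rows $p$ of Lemma \ref{lem:rows} vanish by
Proposition \ref{prop:jacobi}. This proves (a).

Now let $p$ and $q$ be the rows attached to the same coefficient of
$J(H,K;\cdot)$ and $J(K,H;\cdot)$. By \eqref{mixed}, the row $r=pB^{-1}$
satisfies $p=rB$ and $q=-rD$. If $r$ is differential, it can be applied to
$\mc K^\ell$, so $pF+qG=r(BF-DG)=0$. By Lemma \ref{lem:rows}(b), this is (b).
Under the hypothesis of (c), $r=pU-qV$ is differential.
\end{proof}

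\section{Families of compatible Poisson structures}\label{sec:family}

\begin{theorem}\label{thm:family}
Let $H,K$ be compatible non-local Poisson structures over $\mc V$, with $K$
non-degenerate. Then the operators $H^{[n]}=(HK^{-1})^nK$, $n\ge0$, form a
compatible family of non-local Poisson structures over $\mc K$. They do so over
$\mc V$ if $K^{-1}$ has coefficients in $\mc V$.
\end{theorem}
\begin{proof}
For a skewadjoint rational $S$ and $P\in\mc M^\ell$, put
$$
dS(P)=X_P(S)-D_{S,P}+D_{S,P}^*\,.
$$
This is \emph{linear} in $S$. Suppose that $S=L^{-1}$ and $P=L\xi$. Then
$X_P(S)=-SX_P(L)S$, and $D_{S,P}=-SD_{L,\xi}$ by \eqref{chainrule}. Hence
\begin{equation}\label{inverse}
dS(L\xi)=-S\,J(L,L;\xi)\,S\,.
\end{equation}
Extend $d$ and $J$ multilinearly to formal power series in $t$. The same
computation applies to a series $L$ of skewadjoint rational matrices with
non-degenerate constant term. So $J(L,L;\cdot)=0$ if and only if $d$ kills every
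term of the series $L^{-1}$.

Let $R=HK^{-1}$ and $S_n=K^{-1}R^n$. Take first $L=K-tH$. Then $J(L,L;\cdot)=0$
and $L^{-1}=\sum_nt^nS_n$, so $dS_n=0$ for all $n$.

Take next $L=f(tR)K=\sum_nc_nt^nH^{[n]}$, where $f(z)=\sum_nc_nz^n\in\mb F[z]$
has $c_0\neq0$. It is skewadjoint, and
$$
L^{-1}=\sum_nb_nt^nS_n\,,\qquad\text{where}\quad 1/f(z)=\sum_nb_nz^n\,.
$$
Therefore $J(L,L;\cdot)=0$. This identity is polynomial in $t$ and in the $c_n$.
So we may set $t=1$ and drop the condition $c_0\ne0$.
\end{proof}

\begin{remark}
The equation $dS=0$ is the symplectic identity of \cite[Sec.~6.1]{DSK13}. Thus
\eqref{inverse} also reproves \cite[Thm.~6.2]{DSK13}, which says that the inverse
of a symplectic structure is Poisson, and conversely.
\end{remark}

\section{The Lenard-Magri scheme}

\subsection{The main theorem}

In this section $A,B,C,D$ are $\ell\times\ell$ matrices over $\mc V[\partial]$,
and $B,D$ are non-degenerate. The vector $F$ in a relation $\xi\ass{(A,B)}P$ is
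taken in $\mc V^\ell$. The case $\mc V=\mc K$ is allowed.

\begin{theorem}\label{thm:main}
Let $H=AB^{-1}$ and $K=CD^{-1}$ be skewadjoint, and let $\xi_{-1},\dots,\xi_N$,
$P_0,\dots,P_N\in\mc V^\ell$ satisfy \eqref{chain} for $0\le n\le N$.
\begin{enumerate}[(a)]
\item $(P_n|\xi_m)=0$ for all $m,n$.
\item Suppose that $H,K$ are compatible non-local Poisson structures and $K$ is
non-degenerate. If the pair is regular and $\xi_{-1},\xi_0$ are closed, then all
$\xi_n$ are closed. If all $\xi_n$ are closed, then, regular or not,
\begin{equation}\label{brackets}
[P_m,P_n]\in\Ker B^*\cap\Ker D^*\quad\text{for all }m,n\,.
\end{equation}
\item Suppose that $A,B,C,D$ have non-degenerate leading coefficients, and that
for some $n$
\begin{equation}\label{order}
\dord P_n>\max\{\dord A-|H|+|K|,\ \dord B+|K|,\ \dord C,\ \dord D+|K|\}\,.
\end{equation}
Then $\dord\xi_n=\dord P_n-|K|$ and, if $n<N$,
$\dord P_{n+1}=\dord P_n+|H|-|K|$. If $|H|\ge|K|$, the same holds for all later
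indices.
\item Suppose that
\begin{equation}\label{orth}
\{\xi_{-1},\dots,\xi_N\}^\perp\subset\im C\,,\qquad
\{P_0,\dots,P_N\}^\perp\subset\im B\,.
\end{equation}
Then the two sequences extend to infinite ones satisfying \eqref{chain}.
\item Suppose that $H,K$ are as in (b), that \eqref{orth} holds, and that
$\xi_{-1},\dots,\xi_N$ are closed. Then the pair is regular. Hence, in any
extension of the sequences, all $\xi_n$ are closed.
\end{enumerate}
\end{theorem}

As in \cite[Def.~7.9]{DSK13}, we call $du/dt=P$ an \emph{integrable
bi-Hamiltonian equation} if $P$ belongs to a sequence of commuting vector fields
with the following properties. They are associated, through $H$ and through $K$,
to closed 1-forms that pair to zero with all of them. Moreover, the vector fields
and the 1-forms both span infinite-dimensional spaces. We take linear
combinations over $\mc C$, so these sequences lie in $\mc K^\ell$, and in
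$\mc V^\ell$ when $\mc C\subset\mc V$.

\begin{corollary}\label{cor:main}
Let $H=AB^{-1}$ and $K=CD^{-1}$ be compatible non-local Poisson structures with
$|H|>|K|$, where $A,B,C,D$ have non-degenerate leading coefficients. Suppose that
a finite chain \eqref{chain} satisfies \eqref{orth}, that \eqref{order} holds for
some $n\le N$, and that $\xi_{-1},\dots,\xi_N$ are closed. Then it extends to an
infinite chain in which all $\xi_n$ are closed, $(P_n|\xi_m)=0$, \eqref{brackets}
holds, and the differential orders of $\xi_n$ and $P_n$ tend to infinity. Every
equation $du/dt_n=P_n$ is an integrable bi-Hamiltonian equation. If
$\Ker B^*\cap\Ker D^*=0$, all the $P_n$ commute.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Skewadjointness means that $A^*B+B^*A=0=C^*D+D^*C$. Integrating by parts, we
get for $0\le m,n\le N$
\begin{equation}\label{skew}
(P_n|\xi_m)=-(P_m|\xi_n)\,,\qquad(P_n|\xi_{m-1})=-(P_m|\xi_{n-1})\,.
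\end{equation}
So $(P_n|\xi_m)=0$ if $n-m$ is $0$ or $1$. If $n-m\ge2$, then
$(P_n|\xi_m)=(P_{n-1}|\xi_{m+1})$, and we use induction. The case $n<m$ follows
from the first identity.

(b) Suppose that $\xi_{n-1}$ and $\xi_n$ are closed. Apply
Proposition \ref{prop:lie} at $\xi_{n-1}$, $\xi_n$ and $\xi_{n+1}$ in turn:
$$
\mc L_{P_n}H=0\,,\qquad
\mc L_{P_{n+1}}K+\mc L_{P_n}H=0\,,\qquad
\mc L_{P_{n+1}}K=-K(\delta\xi_{n+1})K\,.
$$
Since $K$ is invertible, $\delta\xi_{n+1}=0$.

If all $\xi_n$ are closed, then $\mc L_{P_m}H=\mc L_{P_m}K=0$ by
Proposition \ref{prop:lie}(a). Now \eqref{brackets} follows from (a) and
Lemma \ref{lem:bracket} below, applied with $Y=P_m$ to both relations in
\eqref{chain}.

(c) Let $L$ be a differential operator with non-degenerate leading coefficient
$L_0$, and let $k=\dord F+|L|$. Then $\dord(LF)\le\max\{\dord L,k\}$. If
$k>\dord L$, then
$\partial(LF)/\partial u_i^{(k)}=L_0\,\partial F/\partial u_i^{(k-|L|)}$, which is
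non-zero for some $i$. Thus $\dord(LF)=\dord F+|L|$ as soon as either side
exceeds $\dord L$. Apply this successively to $CG=P_n$, $DG=\xi_n$, $BF=\xi_n$
and $AF=P_{n+1}$. The four inequalities needed are those in \eqref{order}, since
$|H|=|A|-|B|$ and $|K|=|C|-|D|$. If $|H|\ge|K|$, then \eqref{order} passes from
$n$ to $n+1$.

(d) By (a) and \eqref{orth}, $\xi_N=BF$ for some $F$. Put $P_{N+1}=AF$. The
second identity in \eqref{skew} now holds for indices up to $N+1$. Together with
(a), it gives $(P_{N+1}|\xi_m)=0$ for all $m\le N$. So $P_{N+1}=CG$ for some $G$,
and we put $\xi_{N+1}=DG$. The longer chain still satisfies \eqref{orth}.

(e) By Proposition \ref{prop:lie}(a), $\mc L_{P_n}K=0$ for $0\le n\le N$. Apply
Lemma \ref{lem:regular} below with $W=\{P_0,\dots,P_N\}$, and then part (b).
\end{proof}

\begin{remark}\label{rem:domain}
The proofs of (a), (c), (d) use only the identities $A^*B+B^*A=0=C^*D+D^*C$.
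They remain valid when $\mc V$ is not a domain, if a non-degenerate leading
coefficient means one whose determinant is not a zero divisor.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The operator $K$ is non-degenerate because $C$ is. So everything except
integrability is contained in Theorem \ref{thm:main}. Let
$\Pi=\Span_{\mc C}\{P_m\}$. Then $[\Pi,\Pi]\subset\Ker D^*$. This kernel is the
solution space of a linear differential system with invertible leading
coefficient, so it is finite-dimensional over $\mc C$. Hence the centralizer in
$\Pi$ of any finite subset of $\Pi$ has finite codimension.

Starting from $Q_0=P_n$, we can therefore choose commuting non-zero vectors
$Q_j=\sum_{m\ge j}c_{jm}P_m$, $j\ge1$. They are associated to the closed 1-forms
$\sum_mc_{jm}\xi_{m-1}$ through $H$, and to $\sum_mc_{jm}\xi_m$ through $K$. All
pairings vanish by (a). By (c), the differential orders in these three sequences
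tend to infinity, so their spans are infinite-dimensional.
\end{proof}

\subsection{Three lemmas}

\begin{lemma}\label{lem:bracket}
Let $H=AB^{-1}$ be skewadjoint, and let $\xi=BF$ be closed and $P=AF$. If
$\mc L_YH=0$ and $(Y|\xi)=0$, then $B^*[Y,P]=0$.
\end{lemma}
\begin{proof}
Since $\xi$ is closed,
$X_Y(\xi)+D_Y^*\xi=D_\xi^*Y+D_Y^*\xi=\frac{\delta}{\delta u}(Y|\xi)=0$. Put
$\dot A=X_Y(A)-D_YA$ and $\dot B=X_Y(B)+D_Y^*B$. Then
$$
[Y,P]=\dot AF+AX_Y(F)\,,\qquad 0=\dot BF+BX_Y(F)\,.
$$
Moreover $\dot A-H\dot B=(\mc L_YH)B=0$ and $B^*H=-A^*$, so
$B^*\dot A+A^*\dot B=0$. Apply $B^*$ to the first displayed equation and $A^*$ to
the second, and add.
\end{proof}

The next lemma shows that the orthogonality condition makes $B^{-1}$ weakly
non-local.

\begin{lemma}\label{lem:weak}
Let $W\subset\mc V^\ell$ be a finite set with $W^\perp\subset\im B$, and let
$\{w_a\}$ be a basis of $\Span_{\mc C}W$. Then
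$(B^{-1})_-=\sum_aF_a\partial^{-1}\circ w_a^t$ for some $F_a\in\mc K^\ell$.
\end{lemma}
\begin{proof}
Columns $Y$ of differential operators form a right vector space over $\mc K$. A
row $r$ of pseudodifferential operators defines on it the linear functional
$Y\mapsto\res(rY)$, the coefficient of $\partial^{-1}$. This functional is zero
exactly when $r_-=0$. For $r=\partial^{-1}\circ w^t$ it is $Y\mapsto Y^*(w)$.
We must show that the functional of each row of $B^{-1}$ is a linear combination
of the functionals $Y^*(w_a)$. By linear algebra, it suffices to prove that
$$
Y^*(w_a)=0\ \text{ for all }a\quad\Longrightarrow\quad S:=(B^{-1}Y)_-=0\,.
$$

Multiplying $Y$ on the right by a non-zero function, we may assume that its
coefficients lie in $\mc V$. For every $z\in\mc V$ we then have
$Yz\in W^\perp\subset\im B$. The operator $Z=BS$ is differential, and
$Z=Y-BU$ for a differential $U$. So $Zz=BF$ for some $F\in\mc K^\ell$ depending
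on $z$. By \eqref{leibniz},
$$
D_F=SD_z+B^{-1}(D_{Z,z}-D_{B,F})\,,
$$
and the order of the last term has a bound independent of $z$.

Suppose that $S$ has leading term $s\partial^{-k}$, with $s\ne0$ and $k\ge1$.
Take $z=(u_1^{(n)})^2$ with $n$ large, in particular $n>\dord s$. Then $D_F$ has
order $n-k$, and
$$
\frac{\partial F}{\partial u_1^{(n)}}=0\,,\qquad
\frac{\partial F}{\partial u_1^{(n-k)}}=2u_1^{(n)}s\,.
$$
Applying $\partial/\partial u_1^{(n)}$ to the second equation gives $s=0$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $H=AB^{-1}$ and $K$ be compatible non-local Poisson structures. Suppose that
$W\subset\mc V^\ell$ is finite, $W^\perp\subset\im B$, and $\mc L_wK=0$ for all
$w\in W$. Then the pair is regular.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:weak}, for any row or matrix $p$ of differential operators,
\begin{equation}\label{tail}
(pB^{-1})_-=\sum_a(pF_a)\,\partial^{-1}\circ w_a^t\,,
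\end{equation}
where $pF_a$ means $p$ applied to $F_a$. Taking $p=B$ and using \eqref{wronski},
we get $BF_a=0$. Taking $p=A$ and using $H^*=-H$, we see that the tensor
$\sum_aAF_a\otimes w_a$ is symmetric. Hence $AF_a\in\Span_{\mc C}W$, and so
$\mc L_{AF_a}K=0$.

Finally, let $p$ be one of the rows of Lemma \ref{lem:rows} for $L=K$. Part (b)
of that lemma, with $F=F_a$ and $\xi=0$, gives $pF_a=0$. By \eqref{tail},
$pB^{-1}$ is differential.
\end{proof}

\section{A counterexample}\label{sec:counter}

We show that closedness of $\xi_{-1}$ and $\xi_0$ alone is not enough, either in
Theorem \ref{thm:main}(b) or in Corollary \ref{cor:main}. Let $\mc V$ be the
algebra of differential polynomials in $u,v$, and put
$$
H=\begin{pmatrix}v^2\partial^{-1}+\partial^{-1}\circ v^2&\partial^{-1}-1\\
\partial^{-1}+1&0\end{pmatrix},\qquad
K=\begin{pmatrix}0&\partial^{-1}\\ \partial^{-1}&0\end{pmatrix}.
$$

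\begin{proposition}
The operators $H,K$ are compatible non-local Poisson structures. They admit a
chain with $N=1$ which satisfies all the hypotheses of
\cite[Thm.~7.15(b) and Cor.~7.16]{DSK13}, but $\xi_1$ is not closed. Its
extension by one step violates \eqref{brackets}.
\end{proposition}
\begin{proof}
Both operators are skewadjoint, and $K$ is Poisson because its coefficients are
constant. Consider $H+(\beta-1)K$ for $\beta\in\mb F$. Its only non-constant
entry is the $(1,1)$ entry, which depends on $v$ alone, and its $(2,2)$ entry is
zero. So all terms of \eqref{jacobi} vanish unless $i=j=k=1$. In that case, with
$\theta=(\lambda+\mu+\partial)^{-1}$, the three terms are
$$
\Big(1+\frac\beta\lambda\Big)\Big(\frac1\mu+\theta\Big)2v\,,\qquad
\Big(1+\frac\beta\mu\Big)\Big(\frac1\lambda+\theta\Big)2v\,,\qquad
\Big(\frac1\lambda-\frac1\mu\Big)(\beta\theta-1)2v\,.
$$
The first minus the second equals the third. Thus $H$ and $K$ are compatible
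Poisson structures.

We have $H=AB^{-1}$ and $K=CD^{-1}$, where $C=1$ and
$$
A=\begin{pmatrix}v^2(1+\partial)&1-\partial\\1+\partial&0\end{pmatrix},\qquad
B=\begin{pmatrix}\partial&0\\-v^2\partial&\partial\end{pmatrix},\qquad
D=\begin{pmatrix}0&\partial\\ \partial&0\end{pmatrix}.
$$
The four leading coefficients are invertible, and $|H|=0>-1=|K|$. Apply $A$ and
$B$ to $F=(0,1)^t$, $(1,0)^t$, $(0,v^2)^t$ in turn, and put $\xi_n=DP_n$. This
gives a chain \eqref{chain} with $\xi_{-1}=\xi_0=0$ and
$$
P_0=\begin{pmatrix}1\\0\end{pmatrix},\quad
P_1=\begin{pmatrix}v^2\\1\end{pmatrix},\quad
\xi_1=\begin{pmatrix}0\\2vv'\end{pmatrix},\quad
P_2=\begin{pmatrix}v^2-2vv'\\0\end{pmatrix}.
$$

Take $N=1$. The first condition in \eqref{orth} is trivial. If $(a,b)^t$ is
orthogonal to $P_0$ and $P_1$, then $a=f'$ and $v^2a+b=g'$ for some
$f,g\in\mc V$. So $(a,b)^t=B(f,g)^t$, which is the second condition. For $n=1$,
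inequality \eqref{order} reads $0>-1$. Hence all the hypotheses hold.

However, the $(2,2)$ entry of $\delta\xi_1$ is $4v\partial+2v'\neq0$. Moreover
$[P_1,P_2]=(2v-2v',0)^t$, which is not killed by $D^*$.
\end{proof}

\begin{remark}
Both fractions above are minimal, since $C=1$ and $A$ is injective on the
constant vectors, which form $\Ker B$. So the example also contradicts
\cite[Thm.~6.20(b)]{DSK13}. The gap is in the last step of the proof of
\cite[Thm.~6.17]{DSK13}. There some terms of the mixed Jacobi identity are
evaluated using the denominator $B$ and others using $D$, and their sum is
declared to be zero. In the notation of Proposition \ref{prop:lie}, this amounts
to deducing $pF+qG=0$ from $pB^{-1}+qD^{-1}=0$ and $BF=DG$. That is valid when
$pB^{-1}$ is differential. It fails in the example for $F=(1,0)^t$ and $G=0$,
because $\mc L_{P_1}K=-K(\delta\xi_1)K\ne0$.
\end{remark}

\begin{thebibliography}{CDSK12b}

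\bibitem[Car16]{Car16} S.~Carpentier, \emph{A sufficient condition for a rational
differential operator to generate an integrable system}, arXiv:1605.03472.

\bibitem[CDSK12a]{CDSK12a} S.~Carpentier, A.~De Sole, V.G.~Kac, \emph{Some
algebraic properties of differential operators}, J. Math. Phys. 53 (2012), 063501.

\bibitem[CDSK12b]{CDSK12b} S.~Carpentier, A.~De Sole, V.G.~Kac, \emph{Rational
matrix pseudodifferential operators}, Selecta Math. 20 (2014), 403--419.

\bibitem[CMW18]{CMW18} S.~Carpentier, A.V.~Mikhailov, J.P.~Wang,
\emph{PreHamiltonian and Hamiltonian operators for differential-difference
equations}, arXiv:1808.02957.

\bibitem[DSK13]{DSK13} A.~De Sole, V.G.~Kac, \emph{Non-local Poisson structures
and applications to the theory of integrable systems}, Jpn. J. Math. 8 (2013),
233--347; arXiv:1302.0148.

\bibitem[Dor93]{Dor93} I.~Dorfman, \emph{Dirac structures and integrability of
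nonlinear evolution equations}, Wiley, 1993.

\bibitem[FF81]{FF81} B.~Fuchssteiner, A.S.~Fokas, \emph{Symplectic structures,
their B\"acklund transformations and hereditary symmetries}, Physica D 4 (1981),
47--66.

\bibitem[Mag78]{Mag78} F.~Magri, \emph{A simple model of the integrable
Hamiltonian equation}, J. Math. Phys. 19 (1978), 1156--1162.

\bibitem[MN01]{MN01} A.Ya.~Maltsev, S.P.~Novikov, \emph{On the local systems
Hamiltonian in the weakly non-local Poisson brackets}, Physica D 156 (2001),
53--80.

\bibitem[Ser04]{Ser04} A.~Sergyeyev, \emph{Why nonlocal recursion operators
produce local symmetries: new results and applications}, arXiv:nlin/0410049.

\bibitem[Ser07]{Ser07} A.~Sergyeyev, \emph{Weakly nonlocal Hamiltonian
structures: Lie derivative and compatibility}, SIGMA 3 (2007), 062.

\bibitem[Wan09]{Wan09} J.P.~Wang, \emph{Lenard scheme for two dimensional periodic
Volterra chain}, arXiv:0809.3899.

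\end{thebibliography}

\end{document}
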